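\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{New near polygons and the classification of near octagons over generalized hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\mathrm{G}_2(4)$ and $\mathrm{L}_3(4)$ near octagons have a line spread on which the quads induce a generalized hexagon. We prove that no other finite near octagon with thick quads has this structure, which answers a question of Bishnoi and De Bruyn. We also obtain both near octagons from one computer-free construction. The same construction gives an infinite family of near decagons of order $(q,q^2+q)$, $q$ even, with full automorphism group $\mathrm{P\Gamma U}_5(q)$, as well as near polygons for $\mathrm{U}_6(2)$ and ${}^2\mathrm{E}_6(2)$.
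\end{abstract}

\section{Introduction and overview}

Following Shult and Yanushka \cite{SY}, a partial linear space is called a \emph{near $2d$-gon}, or a \emph{near polygon}, when two axioms hold:
\begin{enumerate}[(NP1)]
\item its collinearity graph has diameter $d$;
\item each line $L$ has exactly one point $x_L$ at minimal distance from any given point $x$.
\end{enumerate}
It has \emph{order} $(s,t)$ if lines have $s+1$ points and points lie on $t+1$ lines. A \emph{quad} is a convex subspace that induces a nondegenerate generalized quadrangle.

Bishnoi and De Bruyn \cite{BD1} discovered a near octagon of order $(2,10)$ on the $4095$ central involutions of $\mathrm{G}_2(4)$, and inside it one of order $(2,4)$, which they later related to $\mathrm{L}_3(4)$ \cite{BD2}. Their existence proofs rest on suborbit diagrams computed with GAP. Both geometries carry the following structure, for which we use the terminology of De Bruyn \cite{DB}. A \emph{polygonal triple} $(\mS,S,\mQ)$ consists of a near polygon $\mS$, a partition $S$ of its points into lines (a \emph{spread}) and a set $\mQ$ of quads, such that:
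\begin{itemize}
\item each member of $\mQ$ is a union of lines of $S$, and each line outside $S$ lies in exactly one member of $\mQ$;
\item the geometry $\Delta$ with point set $S$ and line set $\mQ$ is a near polygon.
\end{itemize}
We call $\Delta$ the \emph{base}. For the two near octagons the quads are copies of $W(2)$. The bases are the dual split Cayley hexagon $\mathrm{H}(4)^D$ and the flag geometry $\mathrm{H}(4,1)$ of $\mathrm{PG}(2,4)$.

In \cite[Section 4]{BD2}, the two suborbit diagrams are abstracted into four counting conditions (P1)--(P4) on a finite near octagon of order $(s,t)$, $s\ge2$, with a spread. These involve a proper divisor $t'$ of $t$. It is shown there that they yield a polygonal triple whose quads have order $(s,t')$ and whose base is a generalized hexagon, and that $t'=1$ gives the direct product of a generalized hexagon and a line. Whether further examples exist was left open. The $\mathrm{G}_2(4)$ near octagon has since been characterized by a Hall-Janko subgeometry \cite{BD3}. De Bruyn \cite{DB} obtained several nonexistence results for prescribed bases, and proved that the two near octagons are unique if one assumes that the quads are $W(2)$ and the base is $\mathrm{H}(4)^D$ or $\mathrm{H}(4,1)$. We remove all such assumptions. In particular, we do not suppose that the hexagon or the quads are classical, or that there are any automorphisms.

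\begin{thm}\label{main1}
Let $(\mS,S,\mQ)$ be a finite polygonal triple whose quads have order $(s,t)$ with $s,t\ge2$ and whose base is a generalized hexagon of order $(st,u)$, $u\geq 1$. Then $\mS$ is the $\mathrm{G}_2(4)$ near octagon or the $\mathrm{L}_3(4)$ near octagon.
\end{thm}

\begin{cor}
Apart from direct products, the $\mathrm{G}_2(4)$ and $\mathrm{L}_3(4)$ near octagons are the only members of the family of \cite[Section 4]{BD2}.
\end{cor}

Over other bases there are infinitely many relatives of these two geometries.

\begin{thm}\label{main2}
For each row below there is a near $2d$-gon of the given order which admits a polygonal triple with the given quads, and on whose points $G$ acts transitively.
\begin{center}
\begin{tabular}{c|l|c|c|l}
 & $G$ & $2d$ & order & quads\\ \hline
(a) & $\mathrm{SL}_3(4)$ & $8$ & $(2,4)$ & $W(2)$\\
(b) & $\mathrm{G}_2(4)$ & $8$ & $(2,10)$ & $W(2)$\\
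(c) & $\mathrm{SU}_5(q)$, $q$ even & $10$ & $(q,q^2+q)$ & $W(q)$ and $Q(5,q)$\\
(d) & $\mathrm{SU}_6(2)$ & $14$ & $(2,8)$ & $W(2)$\\
(e) & ${}^2\mathrm{E}_6(2)$ & $26$ & $(2,16)$ & $W(2)$
\end{tabular}
\end{center}
Rows (a) and (b) are the $\mathrm{L}_3(4)$ and $\mathrm{G}_2(4)$ near octagons. The near decagon (c) has $(q+1)(q^2+1)(q^3+1)(q^5+1)$ points, its base is the flag geometry of the Hermitian quadrangle $H(4,q^2)$, and its full automorphism group is $\mathrm{P\Gamma U}_5(q)$.
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}[(1)]
\item We have not found the geometries (c)--(e) in the literature. Each contains two points at distance $2$ with a single common neighbour, so none is a dual polar space or any other dense near polygon. The smallest member of (c) has $4455$ points.
\item Theorem \ref{main1} depends on the classification of finite simple groups through (R3)--(R5) below. Its last step is De Bruyn's uniqueness theorem. We do not classify polygonal triples over bases of larger diameter.
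\end{enumerate}

Section \ref{sec2} lists the results we quote and describes polygonal triples as covers of their bases. Theorem \ref{main2} is proved in Section \ref{sec3}. In Section \ref{sec4} we restrict the parameters and the quads of a triple over a hexagon. Section \ref{sec5} settles the remaining cases.

\section{Preliminaries}\label{sec2}

A generalized hexagon of order $(n,u)$ has $(1+n)(1+nu+n^2u^2)$ points and $(1+u)(1+nu+n^2u^2)$ lines. A point has $n^3u^2$ opposite points and a line has $n^2u^3$ opposite lines. The ends of a path of length $6$ in the incidence graph are opposite. The collinearity graph has eigenvalues $n(u+1)$ (simple), $n-1\pm\sqrt{nu}$ and $-u-1$. If $u=1$, the hexagon is the flag geometry of a projective plane of order $n$. See \cite{BCN,VM}. We also use the following results.

\begin{enumerate}[(R1)]
\item A generalized quadrangle of order $(s,t)$ with $s,t\ge2$ has $t\le s^2$, and $s+t$ divides $st(s+1)(t+1)$. If $s=t=2$ it is $W(2)$ \cite{PT}.

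\item A generalized hexagon of order $(n,u)$ with $n,u\ge2$ has $nu$ a square (Feit--Higman) and $n\le u^3$ (Haemers--Roos); see \cite[Section 6.5]{BCN}.

\item A $2$-transitive group of degree $n+1$ has a regular normal subgroup, or is of rank one type, or has socle $A_{n+1}$, $\mathrm{PSL}_k(q)$ on a projective space, or $\mathrm{Sp}_{2k}(2)$ of degree $2^{2k-1}\pm2^{k-1}$ (with $k\ge3$ in both cases), or else $n\in\{10,11,14,21,22,23,175,275\}$ \cite[Chapter 7]{Ca}. Here \emph{rank one type} means that the group normalizes and contains $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(q)$, $\mathrm{Sz}(q)$ or $\mathrm{Ree}(q)$ in its natural action. Then $n$ is a prime power, each point stabilizer has a normal subgroup that is regular on the other points, and these subgroups generate a group with cyclic two-point stabilizers.

\item The group of projectivities of a line in a projective plane of order $n$ is $3$-transitive. It is $\mathrm{PGL}_2(n)$ if the plane is Desarguesian, and contains $A_{n+1}$ otherwise \cite{Gr,MN}.

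\item A generalized hexagon of order $(4,4)$ whose automorphism group is distance-transitive on points is $\mathrm{H}(4)$ or $\mathrm{H}(4)^D$ \cite{BVM}. In $\mathrm{H}(4)$, two points opposite $x$ that have the same nearest point on two lines through $x$ have the same nearest point on every line through $x$ \cite[Chapter 2]{VM}.

\item A near octagon with a polygonal triple whose quads are $W(2)$ and whose base is $\mathrm{H}(4)^D$, respectively $\mathrm{H}(4,1)$, is the $\mathrm{G}_2(4)$, respectively the $\mathrm{L}_3(4)$, near octagon \cite{DB}.
\end{enumerate}

Given a polygonal triple, write $F_x$ for the line of $\mS$ that corresponds to a point $x$ of $\Delta$ (the \emph{fibre} of $x$), and $Q_L$ for the quad that corresponds to a line $L$ of $\Delta$. If $x$ and $y$ are collinear, collinearity in $\mS$ defines a bijection $\tau_{xy}:F_x\to F_y$, with $\tau_{yx}=\tau_{xy}^{-1}$. The composite of these maps along a walk is denoted by $[x_0,\dots,x_k]:F_{x_0}\to F_{x_k}$. Products of maps are read from right to left. We have:
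\begin{enumerate}[(T1)]
\item all shortest paths from $x$ to $z$ give the same map $\tau_{xz}:F_x\to F_z$;
\item for each line $L$, the cliques $F_x$ and the matchings $\tau_{xy}$, $x,y\in L$, form the collinearity graph of a generalized quadrangle $Q_L$ in which the $F_x$ are lines.
\end{enumerate}
Indeed, (T2) is clear. For (T1), note that paths in $\mS$ project to walks in $\Delta$. So every shortest path from $x$ to $z$ carries $X\in F_x$ to the point of $F_z$ nearest to $X$. The converse also holds.

\begin{lem}\label{cover}
Let $\Delta$ be a near $2d$-gon, with disjoint sets $F_x$ of size at least $2$ and bijections $\tau_{xy}=\tau_{yx}^{-1}$ satisfying (T1) and (T2). Then the union of the $Q_L$ is a near $2(d+1)$-gon. The $F_x$ and $Q_L$ form a polygonal triple in it, with base $\Delta$.
\end{lem}
\begin{proof}
Let $X\in F_x$ and $Z\in F_z$. Projecting paths to $\Delta$ shows that $\dist(X,Z)$ equals $\dist(x,z)$ if $Z=\tau_{xz}X$, and $\dist(x,z)+1$ otherwise. So the diameter is $d+1$. For a line $L$ put $X'=\tau_{xx_L}X$. Then $\dist(X,Z)=\dist(X,X')+\dist(X',Z)$ for all $Z\in Q_L$, where the last distance can be measured in $Q_L$. Hence $Q_L$ is convex, and (NP2) follows from (NP2) in $Q_L$.
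\end{proof}

For distinct points $x,y,z$ of a line $L$ put $h(x,y,z)=[x,y,z,x]$. Its fixed points correspond to the lines of $Q_L$ that meet $F_x$, $F_y$ and $F_z$. Suppose that $Q_L$ has order $(s,t)$, so that $|L|=st+1$. Two points of distinct fibres of $Q_L$ have $s-1$ or $t-1$ common neighbours outside these fibres, according as they are collinear or not. In terms of permutation matrices, with $\mathbf J$ the all-one matrix, this says
\begin{equation}\label{sum}
\sum_{y\in L\setminus\{x,z\}}h(x,y,z)=(s-t)I+(t-1)\mathbf J .
\end{equation}
Taking traces, the $st-1$ maps in this sum have $s^2-1$ fixed points in total.

\section{Construction of the new near polygons}\label{sec3}

Let $G$ be a simply connected finite group of Lie type in characteristic $2$. Let $B=UT$ be a Borel subgroup, $N$ the monomial subgroup, $W=N/T$ the Weyl group with simple reflections $s_i$, and $G_i$ the corresponding rank one subgroups \cite{Cart}. In characteristic $2$, the standard representatives $n_i\in G_i$ of the $s_i$ are involutions satisfying the braid relations. They therefore define a homomorphic section $w\mapsto n_w$ of $N\to W$. Recall that $G$ is the disjoint union of the sets $UnU$, $n\in N$, and that $UnUn'U=Unn'U$ when the lengths in $W$ add.

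Let $q$ be even and let $\chi:T\to\F_{q^2}^*/\F_q^*$ be a surjective homomorphism which each $s_i$ fixes or inverts. Then $T_0=\ker\chi$ is normal in $N$. Assume that each node $i$ is of one of three kinds:
\begin{enumerate}
\item[(0)] $T\cap G_i\le T_0$;
\item[(W)] $G_i=\mathrm{SL}_2(q^2)$, and $\diag(a,a^{-1})\in T_0$ if and only if $a\in\F_q$;
\item[(Q)] $G_i=\mathrm{SU}_3(q)$, and $\diag(a,a^{q-1},a^{-q})\in T_0$ if and only if $a\in\F_q$.
\end{enumerate}
Let $J$ be the set of nodes of kind (0), and assume that $s_is_j$ has even order whenever $j\in J$ and $i\notin J$. Then the number $\ell'(w)$ of letters outside $J$ in a reduced word for $w$ is invariant under braid moves, so it is well defined.

The chambers of the building of $G$ are the cosets $gB$, and we write $\delta$ for the $W$-valued distance. Let $\Delta$ be the geometry whose points are the $J$-residues. Its lines are the sets of $J$-residues that meet a fixed panel of a type $i\notin J$.

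\begin{prop}\label{constr}
The geometry $\Delta$ is a near polygon of diameter $\ell'(w_0)$, where $w_0$ is the longest element of $W$. It is the base of a polygonal triple on whose points $G$ acts transitively. The quad $Q_L$ is $W(q)$ or $Q(5,q)$, according as the type of $L$ is of kind (W) or (Q).
\end{prop}
\begin{proof}
Put $B_0=UT_0$. For a chamber $c$, let $F_c$ be the set of the $q+1$ cosets $gB_0$ contained in $c$. Suppose that $\delta(c,c')=w$ and $gB_0\in F_c$. By the Bruhat decomposition there is exactly one $g'B_0\in F_{c'}$ with $g^{-1}g'\in B_0n_wB_0$. This defines a $G$-invariant system of bijections $\tau_{cc'}:F_c\to F_{c'}$. We have $\tau_{c'c}=\tau_{cc'}^{-1}$, and $\tau_{cc'}$ is the composite of these maps along any minimal gallery from $c$ to $c'$.

Consider the $i$-panel containing $B$. In case (0), the cosets $gB_0$ with $g\in G_i$ form a set which meets each fibre over the panel once and whose elements correspond to each other under the maps $\tau$. The $T$-translates of this set cover the fibres. So closed galleries in the panel induce the identity.

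In cases (W) and (Q), $G_i$ is transitive on the union of the fibres over the panel, with stabilizer $G_i\cap B_0$. Let $e_1$ be the first basis vector of the natural module of $G_i$. The map $gB_0\mapsto\F_q^*ge_1$ identifies this union with the nonzero vectors of $\F_{q^2}^2$, respectively the nonzero isotropic vectors of $\F_{q^2}^3$, modulo $\F_q^*$. Let $f$ be the determinant, respectively the Hermitian form. Two vectors lie in the same fibre if and only if $f$ vanishes on them, and they correspond under $\tau$ if and only if $f$ takes a value in $\F_q^*$. As $q$ is even, one of these happens precisely when $f+f^q$ vanishes. In case (W), $f+f^q$ is a symplectic form on $\F_q^4$. In case (Q), it is the polar form of the elliptic quadratic form $f(v,v)$ on $\F_q^6$. So we obtain $W(q)$, respectively $Q(5,q)$, with the fibres as lines.

Call the number of steps of type outside $J$ the \emph{cost} of a gallery. We claim that a gallery from $c$ to $c'$ has cost at least $\ell'(\delta(c,c'))$, and that it induces $\tau_{cc'}$ if equality holds. We use induction on its length. Let the last step be $c''\to c'$, in a panel of type $i$, and let $p$ be the projection of $c$ on that panel. If $i\in J$, then $\ell'(\delta(c,\cdot))$ is constant on the panel, and
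\[
\tau_{c''c'}\tau_{cc''}=\tau_{c''c'}\tau_{pc''}\tau_{cp}=\tau_{pc'}\tau_{cp}=\tau_{cc'}.
\]
If $i\notin J$, then $\ell'(\delta(c,\cdot))$ is larger by one on the other chambers of the panel than on $p$. So it increases in the last step only if $c''=p$, and then the same formula holds. This proves the claim.

It follows that the residues of $c$ and $c'$ have distance $\ell'(\delta(c,c'))$ in $\Delta$. Projection onto panels gives (NP2), and (NP2) implies that two lines with two common points coincide. The claim for cost $0$ allows us to identify the fibres over each $J$-residue. The claim in general then gives (T1). We have checked (T2), so Lemma \ref{cover} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We take $q=2$ except in (c).

(a) Put $\chi(\diag(a,b,c))=a/b$. As $abc=1$ and $b^3=1$, we have $a/b=b/c$. So both reflections invert $\chi$, and both nodes are of kind (W).

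(b) Let $\alpha$ be the long and $\beta$ the short simple root, and put $\chi=\alpha$. We have $\chi(\alpha^\vee(a))=a^2$ and $\chi(\beta^\vee(a))=a^{-3}=1$. So $s_\alpha$ inverts $\chi$ and $s_\beta$ fixes it, and the nodes are of kinds (W) and (0). The points of $\Delta$ correspond to the long root subgroups, and $\Delta=\mathrm{H}(4)^D$.

(c) Use the Hermitian form $\sum x_iy_{6-i}^q$, with $n_1$ and $n_2$ the permutation matrices of $(1\,2)(4\,5)$ and $(2\,4)$. Put
\[
\chi\bigl(\diag(a,b,(ab)^{q-1},b^{-q},a^{-q})\bigr)=(a/b)\,\F_q^*.
\]
The reflection $s_1$ interchanges $a$ and $b$, so it inverts $\chi$. The reflection $s_2$ replaces $b$ by $b^{-q}\in b\,\F_q^*$, so it fixes $\chi$. On $T\cap G_1$ we have $b=a^{-1}$, and $a^2\in\F_q$ if and only if $a\in\F_q$. On $T\cap G_2$ we have $a=1$. So the nodes are of kinds (W) and (Q). The points of $\Delta$ are the $(q^2+1)(q^3+1)(q^5+1)$ flags of $H(4,q^2)$.

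(d), (e) The Weyl groups have types $C_3$ and $F_4$. Two adjacent nodes have $G_i=\mathrm{SL}_2(4)$. They generate a subgroup $\mathrm{SL}_3(4)$ whose diagonal torus is $T$, and we take $\chi$ as in (a). The other nodes have $G_j=\mathrm{SL}_2(2)$. For these, $[T,n_j]\le T\cap G_j=1$, so $s_j$ fixes $\chi$ and $j$ is of kind (0).

In all five cases Proposition \ref{constr} applies. The number $\ell'(w_0)$ counts the reflections conjugate to some $s_i$ with $i\notin J$, so it is $3,3,4,6,12$ respectively. A point of $\Delta$ lies on $|P_J:P_{J(i)}|$ lines of type $i$. Here $P_J$ is the standard parabolic subgroup, and $J(i)$ is the set of nodes of $J$ not adjacent to $i$. This gives $2$, $5$, $2$, $1+3$ and $1+7$ lines respectively, and hence the stated orders. Rows (a) and (b) are identified by (R6).

It remains to find the automorphism group in (c). Two points at distance $2$ that lie in no $Q_L$ have a single common neighbour. So the $Q_L$ are the only quads, and the fibres are the lines contained in two quads. Every automorphism therefore acts on $\Delta$, whose automorphism group is $\mathrm{P\Gamma U}_5(q)$. All of this group is induced, because the field automorphisms and the unitary matrices $\diag(1,1,c,1,1)$ normalize $B_0$ and fix $n_1$ and $n_2$. Finally, $\mathrm{SL}_2(q^2)$ is $3$-transitive on the fibres of a $W(q)$-quad. By \eqref{sum}, any three of these fibres have exactly one transversal line. An automorphism fixing all fibres thus fixes all lines of these quads, and is trivial.
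\end{proof}

\section{Properties of near octagons over a hexagon}\label{sec4}

From now on $(\mS,S,\mQ)$ is as in Theorem \ref{main1}, and $n=st$. For $X\in F_x$ and a line $L$ through $x$, the $t$ lines of $Q_L$ through $X$ other than $F_x$ induce a partition of $L\setminus\{x\}$ into $t$ sets of size $s$. We call these sets the \emph{$X$-blocks} of $L$.

\begin{lem}\label{proj}
If $L$ and $N$ are opposite lines of $\Delta$, then the maps $\tau_{xx_N}$, $x\in L$, form an isomorphism $Q_L\to Q_N$.
\end{lem}
\begin{proof}
Let $x\ne y$ be points of $L$. There are shortest paths from $x$ to $y_N$ through $y$ and through $x_N$. By (T1), $\tau_{yy_N}\tau_{xy}=\tau_{x_Ny_N}\tau_{xx_N}$.
\end{proof}

\subsection{The opposite points and the parameters}

Fix a point $x$ of $\Delta$ and let $\Omega$ be the set of points opposite $x$. For $z\in\Omega$ and a line $K$ through $x$, there is a unique shortest path $x,z_K,w_K(z),z$ with $z_K\in K$. We call the line $N$ through $w_K(z)$ and $z$ the \emph{$K$-line} of $z$. Each line through $z$ is its $K$-line for exactly one $K$. The $K$-lines partition $\Omega$ into sets of size $n$, on which $z_K$ is constant.

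If $L\ne K$ is another line through $x$, then $N$ is opposite $L$. The isomorphism $Q_N\to Q_L$ maps $F_{w_K(z)}$ onto $F_x$ by $\tau_{w_K(z)x}$, and it induces the bijection $z\mapsto z_L$ from $N\cap\Omega$ to $L\setminus\{x\}$. In particular, $(z_K,z_L)$ is uniformly distributed on $(K\setminus\{x\})\times(L\setminus\{x\})$.

Let $P_K$ be the orthogonal projection of $\mathbb{R}^\Omega$ that averages over $K$-lines, and put $R=\sum_KP_K$. Then $nR-(u+1)I$ is the principal submatrix on $\Omega$ of the collinearity matrix of $\Delta$. So $R$ has eigenvalue $u+1$ on the constants, and its eigenvalues on their orthogonal complement lie in $[0,\lambda]$, where
\[
\lambda=1+\frac{u+\sqrt{nu}}{n}.
\]

Let $X\in F_x$. The \emph{$X$-pattern} of $z\in\Omega$ is the tuple of the $X$-blocks containing the points $z_L$, where $L$ runs through the lines on $x$. Let $\Omega_X$ be the graph on $\Omega$ in which distinct points $z,z'$ are adjacent if $\tau_{xz}X$ and $\tau_{xz'}X$ are collinear. By Lemma \ref{proj}, two points of $\Omega$ on a $K$-line are either adjacent with equal patterns, or nonadjacent with patterns that agree only at $K$.

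\begin{lem}\label{comp}
Suppose that $(s-1)^2u>st$. Let $b$ and $b'$ be $X$-blocks of distinct lines $K$ and $L$ through $x$. Then $\{z\in\Omega:z_K\in b,\ z_L\in b'\}$ is a connected component of $\Omega_X$. In particular, exactly one $X$-pattern contains $b$ and $b'$.
\end{lem}
\begin{proof}
This set has density $t^{-2}$ in $\Omega$ and is a union of components. So it suffices to show that every component $Y$ has density $\rho\ge t^{-2}$. We use the inner product $\langle f,g\rangle=|\Omega|^{-1}\sum_z f(z)g(z)$.

Let $Y_K$ be the set of points of $\Omega$ whose $K$-line meets $Y$. Such a line has $s$ points in $Y$, so $P_K1_Y=t^{-1}1_{Y_K}$ and $Y_K$ has density $t\rho$. The pattern of a point of $Y_K\setminus Y$ agrees with that of $Y$ only at $K$. Hence $Y_K\cap Y_{K'}=Y$ for $K\ne K'$, and
\[
\langle1_Y,R1_Y\rangle=\frac{(u+1)\rho}{t},\qquad
\langle R1_Y,R1_Y\rangle=\frac{(u+1)(t+u)\rho}{t^2}.
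\]
Put $\kappa=u-t(\lambda-1)$. The hypothesis says precisely that $\kappa>0$. For $C=R(\lambda I-R)$ we get $\langle1_Y,C1_Y\rangle=-(u+1)\kappa\rho/t^2$.

For each line $M$ through $x$, let $g_M(z)=t-1$ if $z_M$ lies in the block of $M$ in the pattern of $Y$, and $g_M(z)=-1$ otherwise. The $g_M$ are orthogonal to each other and to the constants, have squared norm $t-1$, and satisfy $Rg_M=g_M$. The projection of $1_Y$ on the span of $1$ and the $g_M$ is $\rho(1+\sum_M g_M)$. As $C$ is positive semidefinite on the orthogonal complement of the constants,
\[
\langle1_Y,C1_Y\rangle\ge\rho^2(u+1)\bigl((\lambda-u-1)+(t-1)(\lambda-1)\bigr)=-(u+1)\kappa\rho^2 .
\]
Comparing the two expressions gives $\rho\ge t^{-2}$.
\end{proof}

The next inequality resembles Thas's bound for subhexagons \cite{Th}, although no subhexagon is given here. The $\mathrm{G}_2(4)$ near octagon attains equality.

\begin{prop}\label{ineq}
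We have $(s-1)^2u\le st$.
\end{prop}
\begin{proof}
Suppose not, and let $Y$ be the component described in Lemma \ref{comp}. Fix $y\in b$ and put $X'=\tau_{xy}X$. Then $b^*=(b\cup\{x\})\setminus\{y\}$ is an $X'$-block. For $z\in Y$, the points $X$, $X'$ and $\tau_{xz_K}X$ lie on one line, so $\tau_{yz}X'=\tau_{xz}X$.

To each $z\in Y$ we assign an $X'$-pattern $\varphi(z)$ containing $b^*$. If $z_K\ne y$, then $z$ is opposite $y$, and $\varphi(z)$ is its $X'$-pattern. If $z_K=y$, then $\varphi(z)$ is the unique $X'$-pattern that contains $b^*$ and the $X'$-block through $w_K(z)$; here we use Lemma \ref{comp} at $X'$.

Let $z,z'\in Y$ be adjacent in $\Omega_X$. If both are opposite $y$, they are adjacent in $\Omega_{X'}$. If neither is, they have the same $K$-line, so $w_K(z)=w_K(z')$. If $z_K=y\ne z'_K$, then $w_K(z)$ is the point nearest to $z'$ on the line through $y$ and $w_K(z)$. In each case $\varphi(z)=\varphi(z')$. So $\varphi$ is constant on $Y$.

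Now let $M\ne K$ be a line through $y$ and let $w\in M\setminus\{y\}$. Any other line through $w$ is a $K$-line, and so contains a point $z\in Y$ with $w_K(z)=w$. Hence $M\setminus\{y\}$ lies in a single $X'$-block. This contradicts $t\ge2$.
\end{proof}

\begin{cor}\label{param}
If $u\ge2$, then $(s,t,u)$ is $(2,2,4)$, $(2,4,8)$ or $(s,s^2,s)$.
\end{cor}
\begin{proof}
By (R2), $(s-1)^2u\le st\le u^3$. So $u\ge s-1$, and $u=s-1$ would give $st=(s-1)^3$, which is impossible. Hence $u\ge s$ and $t\ge(s-1)^2$. By (R1) we can write $t=s^2-j$ with $0\le j\le2s-1$. Modulo $s+t$ we have
\[
st(s+1)(t+1)\equiv(s^2+s)(s^2-s)\equiv j(j-2s).
\]
If $j>0$, then $0<j(2s-j)\le s^2<2(s+t)$, so (R1) forces $j(2s-j)=s^2+s-j$. Thus $j\in\{0,s,s+1\}$.

Recall that $stu$ is a square. For $s=2$ we have $t\in\{2,4\}$ and $2\le u\le2t$, which gives the stated triples. Let $s\ge3$. If $t=s^2-s-1$, then Proposition \ref{ineq} gives $u=s$, but $t$ is not a square. If $t=s^2-s$, it gives $u\in\{s,s+1\}$, but neither $s(s-1)$ nor $s^2-1$ is a square. If $t=s^2$, it gives $s\le u\le s+3$, and $su$ is a square only for $u=s$.
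\end{proof}

\subsection{Automorphisms of the quads}

In this subsection, automorphisms of $Q_L$ are understood to permute the fibres.

\begin{lem}\label{trans}
Suppose that $u\ge2$. Let $L\ne M$ be lines through $x$, and let $y\in L\setminus\{x\}$ and $r\in M\setminus\{x\}$. Then some isomorphism $Q_L\to Q_M$ fixes $F_x$ pointwise and maps $F_y$ to $F_r$. Consequently, the pointwise stabilizer of $F_x$ in $\mathrm{Aut}(Q_L)$ is transitive on $L\setminus\{x\}$.
\end{lem}
\begin{proof}
Choose $z\in\Omega$ with $z_L=y$ and $z_M=r$. Let $K$ be a third line through $x$, and let $N$ be the $K$-line of $z$. The composite $Q_L\to Q_N\to Q_M$ has the required properties.
\end{proof}

The next lemma is related to the classification of antipodal distance-transitive covers of complete graphs \cite{GLP}, but its hypothesis is different and we prove it directly.

\begin{lem}\label{group}
Let $G\le\mathrm{Aut}(Q_L)$, and let $G_{(x)}$ be the pointwise stabilizer of $F_x$ in $G$. Suppose that the $G_{(x)}$, $x\in L$, generate $G$, and that each $G_{(x)}$ is transitive on $L\setminus\{x\}$. Suppose also that the $2$-transitive group $\overline G$ induced on $L$ has a regular normal subgroup or is of rank one type. Then for each $x\in L$ some subgroup of $G_x$ induces an abelian regular group $A_x$ on $F_x$, and one of the following holds:
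\begin{enumerate}[(i)]
\item all maps $h(x,y,z)$ lie in $A_x$;
\item $s=t$, and each $h(x,y,z)$ induces an automorphism of order $2$ on $A_x$ by conjugation.
\end{enumerate}
\end{lem}
\begin{proof}
Since $t\ge2$, the graph formed by the matchings $\tau_{xy}$ on $Q_L$ is connected. The neighbours of $X\in F_x$ in this graph form one $G_{(x)}$-orbit, and every edge lies in a triangle because $s\ge2$. So $G$ is transitive on the points of $Q_L$.

Let $C$ be the kernel of the action on $L$. It commutes with the maps $\tau_{xy}$, so it is semiregular on points, and $|C|$ divides $s+1$. The groups $C$ and $G_{(x)}$ normalize each other and meet trivially. Hence $C$ is central in $G$.

Suppose that $\overline G$ has a regular normal subgroup, with preimage $D$. Each $D$-orbit on points meets every fibre, so it is stabilized by every $G_{(x)}$ and hence by $G$. Thus $D$ is transitive on points, and $D_x=C$ is regular on $F_x$. An abelian regular group is its own centralizer, so (i) holds with $A_x$ induced by $C$.

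Now let $\overline G$ be of rank one type, so that $n=st$ is a power of a prime $p$. As $|C|$ is prime to $p$, the regular normal subgroup of $\overline G_x$ has preimage $C\times U_x$, where $U_x$ is a normal $p$-subgroup of $G_x$. The orbits of $U_x$ on $F_x$ have a common size, which divides $s+1$. So $U_x\le G_{(x)}$. By the first paragraph, the group $H$ generated by the $U_x$ is transitive on points. The quotient $H_x/U_x$ is a central extension of a cyclic group, and so is abelian. Hence $H_x$ induces an abelian regular group $A_x$ on $F_x$.

All elements of $H$ that map $x$ to $y$ induce the same isomorphism $A_x\to A_y$. We use these to identify all the $A_x$ with one group $A$. The stabilizer $H_{x,y}$ induces $A_x$ on $F_x$ and $A_y$ on $F_y$, and it commutes with $\tau_{xy}$. So $\tau_{xy}$ induces an automorphism $\alpha$ of $A$. By $2$-transitivity $\alpha$ does not depend on $(x,y)$, and therefore $\alpha^2=1$. Each $h(x,y,z)$ induces $\alpha^3=\alpha$. If $\alpha=1$, we have (i).

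Otherwise, choose a character $\psi$ of $A$ with $\psi\circ\alpha\ne\psi$. The eigenlines of $\psi$ and $\psi\circ\alpha$ in $\mathbb{C}^{F_x}$ span a plane orthogonal to the constants. Each $h(x,y,z)$ interchanges the two eigenlines, so it has trace $0$ on this plane. Now \eqref{sum} gives $s=t$.
\end{proof}

\section{The classification}\label{sec5}

By Corollary \ref{param}, it remains to treat three cases: $u=1$; $t=s^2$ with $u\ge2$; and $(s,t,u)=(2,2,4)$.

\subsection{Flag geometries of projective planes}

\begin{prop}\label{plane}
If $u=1$, then $s=t=2$ and $\Delta=\mathrm{H}(4,1)$.
\end{prop}
\begin{proof}
In this proof, lower case letters denote points and lines of the projective plane, and the points of $\Delta$ are the flags. A walk inside one line of $\Delta$ is recorded by listing the element of the flag that varies. For a point $p$ not on a line $\ell$, Lemma \ref{proj} lifts the perspectivity between $\ell$ and the pencil of $p$ to an isomorphism $Q_\ell\to Q_p$. On fibres it follows the path $(a,\ell),(a,ap),(p,ap)$. Closed chains of such isomorphisms form a group $\Pi\le\mathrm{Aut}(Q_\ell)$, which induces the group of projectivities on $\ell$.

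By $3$-transitivity and \eqref{sum}, every map $h$ of $Q_\ell$ has exactly $c=(s^2-1)/(st-1)$ fixed points. Note that $0<c<s+1$. Suppose that the plane is not Desarguesian. Then $n>4$, and by (R4) every $(s+1)$-subset of $\ell$ is induced by one of the $t(n+1)$ lines of $Q_\ell$ that are not fibres. This is impossible, since $\binom{n+1}{s+1}\ge\binom{n+1}{3}>t(n+1)$. So $\Pi$ induces $\mathrm{PGL}_2(n)$.

Let $\ell'\ne\ell$ be a line through a point $x$ of $\ell$. Let $p,p'$ be points outside $\ell\cup\ell'$, and put $m=xp$ and $m'=xp'$. The chain $\ell\to p\to\ell'\to p'\to\ell$ defines an element $\pi\in\Pi$ that fixes $x$. Following the paths above and cancelling steps that are retraced, we find that it acts on $F_{(x,\ell)}$ as
\begin{equation}\label{pix}
\pi_x=[\ell,m,\ell',m',\ell]\qquad\text{(a walk in the pencil of $x$).}
\end{equation}
For $m=m'$ this is the identity, and a suitable choice of $p,p'\in m$ maps any point of $\ell\setminus\{x\}$ to any other. So Lemma \ref{group} applies to the subgroup of $\Pi$ generated by the pointwise stabilizers of fibres. Case (i) contradicts $0<c<s+1$. Hence $s=t$ and $c=1$.

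Now any three fibres of $Q_\ell$ have a unique transversal, so $\Pi$ is faithful on $\ell$. The normal subgroup of order $n$ of $\Pi_x$ acts trivially on $F_{(x,\ell)}$, as in the proof of Lemma \ref{group}. So $\Pi_x$ induces a cyclic group on this fibre, which must be the regular group $A$ of that lemma. A map $h$ at this flag has one fixed point, so it centralizes no nontrivial element of $A$. Since it induces an automorphism of order $2$, it inverts $A$. Hence a product of two such maps lies in $A$.

The same holds for $Q_x$, giving a cyclic regular group $A'$ on $F_{(x,\ell)}$. The maps \eqref{pix} are products of two maps $h$ of $Q_x$, and by \eqref{sum} they carry a given point of the fibre to every point. So they exhaust $A'$. They also lie in $A$, and hence $A'=A$. Thus each flag carries one cyclic group of order $s+1$, which is inverted by the maps $h$ of both quads.

Choose $m\ne m'$ so that $\pi_x$ generates $A$. Put $k=pp'$, $y=k\cap\ell$ and $y'=k\cap\ell'$. Then $\pi$ fixes $y$, and acts on $F_{(y,\ell)}$ by a map $\pi_y$ of order $s+1$ in the cyclic group of that flag. Let $e:F_{(y,\ell)}\to F_{(y,k)}$ be the map $[\ell,k]$ in the pencil of $y$. Following paths again gives
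\[
\pi_y=e^{-1}\,[y,p,y',p',y]\,e ,
\]
where the walk lies in $k$. Take $z\in\ell\setminus\{x,y\}$ and put $z'=pz\cap\ell'$, so that $\pi(z)=p'z'\cap\ell$. The chain $\ell\to z'\to k$ maps $y,z,x,\pi(z)$ to $y,p,y',p'$. On $F_{(y,\ell)}$ it acts as $e'=[\ell,yz',k]$ in the pencil of $y$. Writing $\theta=[y,z,x,\pi(z),y]$, a walk in $\ell$, we therefore have $\pi_y=g\theta g^{-1}$ with $g=e^{-1}e'$. As $g$ is a map $h$ of $Q_y$, we get $\theta=\pi_y^{-1}$.

On the other hand, $\pi$ is an automorphism of $Q_\ell$. So $[x,\pi(z),y]=\pi_y[x,z,y]\pi_x^{-1}$ and $\pi_x=[y,x]\pi_y[x,y]$. With $h=[y,z,x,y]$, this gives
\[
\theta=[x,\pi(z),y]\,[y,z,x]=\pi_y\,h^{-1}\pi_y^{-1}h=\pi_y^2 .
\]
Hence $\pi_y^3=1$. So $s=t=2$, and the plane is $\mathrm{PG}(2,4)$.
\end{proof}

\subsection{Quads of order $(s,s^2)$}

\begin{lem}\label{abel}
Suppose that $u\ge2$ and $t=s^2$. For $x\in L$, the maps $h(x,y,z)$ with $y,z\in L$ generate an abelian group $H_x$, which does not depend on $L$.
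\end{lem}
\begin{proof}
Independence of $L$ follows from Lemma \ref{trans}. Let $G$ be generated by the pointwise stabilizers of the fibres in $\mathrm{Aut}(Q_L)$. As $s\ne t$, Lemma \ref{group} gives the result once we exclude the other cases of (R3). The sporadic values of $n$ are not cubes, whereas $n=s^3$.

Let $Z$ be the set of points $z\in L\setminus\{x,y\}$ for which $h(x,y,z)$ has a fixed point. It is invariant under $\overline G_{x,y}$, and $0<|Z|\le s^2-1<n^{2/3}$. This excludes $A_{n+1}$. It also excludes $\mathrm{Sp}_{2k}(2)$, where $n\ge27$ and the two orbits of $\overline G_{x,y}$ on the other points have sizes $2^{2k-2}$ and $n-1-2^{2k-2}$, both larger than $n/3$.

For $\mathrm{PSL}_k(q)$, the points off the projective line $xy$ form an orbit of size $n-q\ge2n/3>s^2-1$. So $Z$ lies on that line. For $X\in F_x$, each projective line through $x$ is then a union of $\{x\}$ and $X$-blocks, and hence $s$ divides $q$. But $s^3=q(1+q+\dots+q^{k-2})$ is not a prime power.
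\end{proof}

The matrix in the next proof is a complex refinement of the matrix with entries $(-1/s)^{\dist(X,Y)}$, familiar from the theory of near polygons \cite{BW}.

\begin{prop}\label{herm}
The case $u\ge2$, $t=s^2$ does not occur.
\end{prop}
\begin{proof}
The group $H_x$ consists of the maps given by closed walks at $x$ inside a line. So $\tau_{xy}$ conjugates $H_x$ to $H_y$. Fix a point $o$ and a unit vector $v_o\in\mathbb{C}^{F_o}$ with coordinate sum $0$ that is a common eigenvector of $H_o$. Then $v_x=\tau_{ox}v_o$ is a common eigenvector of $H_x$. For $y,z$ on a line $L$ and $w=o_L$ we have $[w,y,z,w]\in H_w$, so $\tau_{yz}v_y$ is a multiple of $v_z$. Hence, for all points $y$ and $z$, we have $\tau_{yz}v_y=c(y,z)v_z$ with $|c(y,z)|=1$. Define the Hermitian matrix
\[
E(y,z)=(-1/s)^{\dist(y,z)}c(y,z).
\]
It satisfies $E(x,z)=E(x,x_L)E(x_L,z)$ for $z\in L$. By \eqref{sum}, its principal submatrix $E_L$ on a line satisfies $E_L^2=(1+t/s)E_L=(1+s)E_L$. So $E_L$ has rank $k=(s^3+1)/(s+1)=s^2-s+1$.

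Let $f$ be a column of $E$. On each line $L$ it is a multiple of a column of $E_L$, so $\sum_{z\in L\setminus\{y\}}E(y,z)f(z)=sf(y)$ for $y\in L$. Let $\Sigma_i$ be the sum of $E(x,z)f(z)$ over the points $z$ at distance $i$ from $x$. Summing over the lines that lead away from $x$ gives $\Sigma_1=(u+1)s\Sigma_0$, $\Sigma_2=us\Sigma_1$ and $(u+1)\Sigma_3=us\Sigma_2$. Thus $E^2=(1+s)(1+us+u^2s^2)E$. So $E$ is positive semidefinite, of rank
\[
D=\frac{(1+n)(1+nu+n^2u^2)}{(1+s)(1+us+u^2s^2)}.
\]
For $(s,t,u)=(2,4,8)$ this is $4161/91$, which is not an integer. By Corollary \ref{param} we therefore have $u=s$, and $D=ke$ with $e=s^4-s^2+1$.

Write $E$ as the Gram matrix of vectors $a_x$ spanning $\mathbb{C}^D$. Let $\Pi_L$ be the orthogonal projection onto the $k$-dimensional space $V_L$ spanned by the $a_y$, $y\in L$. Then $\Pi_La_x=E(x,x_L)a_{x_L}$. If $M\ne L$ is not opposite $L$, then all points of $M$ have the same nearest point on $L$, so $\Pi_L$ has rank at most $1$ on $V_M$. If $M$ is opposite $L$, then by Lemma \ref{proj} the restriction of $\Pi_L$ to $V_M$ is $s^{-2}$ times an isometry.

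Now pass to exterior squares. The projections $\Lambda_L=\bigwedge^2\Pi_L$ have rank $r=\binom k2$. For $M\ne L$, the trace of $\Lambda_L\Lambda_M$ is $s^{-8}r$ if the lines are opposite, and $0$ otherwise. There are $m=(s+1)(s^4+s^2+1)e$ lines, and each is opposite $s^9$ others. So $\Lambda=\sum_L\Lambda_L$ has $\tr\Lambda=mr$ and $\tr\Lambda^2=mr(1+s)$. The Cauchy--Schwarz inequality $(\tr\Lambda)^2\le\binom D2\tr\Lambda^2$ becomes
\[
(s^4+s^2+1)(k-1)\le ke-1 .
\]
But the left side exceeds the right side by $s^2(s-1)^2$.
\end{proof}

\subsection{The hexagon of order $(4,4)$}

\begin{prop}\label{g2}
If $(s,t,u)=(2,2,4)$, then $\Delta\cong\mathrm{H}(4)^D$.
\end{prop}
\begin{proof}
A $(3\times3)$-grid in $W(2)$ meets every line, so it cannot contain three fibres. Hence no map $h(x,y,y')$ is the identity. If $\{y,y'\}$ is an $X$-block, then $h(x,y,y')$ is therefore the transposition of $F_x$ that fixes $X$. So the three points of $F_x$ give the three partitions of $L\setminus\{x\}$ into pairs. Regard them as the nonzero elements of a Klein four-group $V$. It acts regularly on $L\setminus\{x\}$ for every line $L$ through $x$, with the $X$-blocks as the orbits of $X$.

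Call $(z_L)_{L\ni x}$ the \emph{trace} of $z\in\Omega$. After a choice of origins it is an element of $V^5$. Let $\varepsilon_K\in\F_2^5$ be the vector whose only zero is in position $K$. By Lemma \ref{proj}, the traces of the points on the $K$-line of $z$ are obtained from that of $z$ by adding $v\varepsilon_K$, $v\in V$. The only linear relation among the $\varepsilon_K$ is that their sum is zero. Since $\lambda=3<5$, the collinearity graph on $\Omega$ is connected. So the traces form one coset of the group of the $256$ vectors with coordinate sum zero. Moving each point along its $K$-line by $v$ is a permutation of $\Omega$, so each trace belongs to exactly $1024/256=4$ points.

\medskip\noindent\emph{Step 1. Let $K,L,M$ be distinct lines through $x$, and let $w=w_K(z)$ for some $z\in\Omega$. Then the function $z_L-z_M$, which is constant on $K$-lines, takes distinct values on the four $K$-lines through $w$.}

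For a nontrivial character $\psi$ of $V$, the function $f(z)=\psi(z_L-z_M)$ has sum zero and satisfies $Rf=3f=\lambda f$. Extended by zero, it attains the largest Rayleigh quotient of the collinearity matrix of $\Delta$ on vectors of sum zero. So it is an eigenvector of that matrix. Evaluating at $w$ shows that the values of $f$ on the four lines add up to zero. This holds for all three characters, which proves Step 1.

In particular, distinct points $z,z'$ with the same trace have $w_K(z)\ne w_K(z')$ for every $K$.

\medskip\noindent\emph{Step 2. For such $z$ and $z'$, the points $w=w_K(z)$, $w'=w_K(z')$ and $y=z_K$ lie on a line.}

Suppose not. Then the $K$-lines $N$ of $z$ and $N'$ of $z'$ are opposite, and $w'$ is the point of $N'$ nearest to $w$. So $z$ has a common neighbour $r$ with some $z''\in N'\cap\Omega$, and $\dist(z,z'')=2$. The traces of $z$ and $z''$ differ by $v\varepsilon_K$ for some $v\in V$. If $r\in\Omega$, then $v\varepsilon_K=v_1\varepsilon_{K_1}+v_2\varepsilon_{K_2}$ with $K_1\ne K_2$ and $v_1,v_2\ne0$, which is impossible. So $r=w_{K_1}(z)=w_{K_1}(z'')$ for some $K_1$, and $K_1\ne K$ since $w\ne w'$. The traces of $z$ and $z''$ agree at $K_1$, so $v=0$ and $z''=z'$. This contradicts Step 1.

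\medskip\noindent\emph{Step 3. Construction of collineations.}

In Step 2, the path $z,w,w',z'$ is a shortest path. Therefore
\[
\tau_{z'x}\tau_{zz'}\tau_{xz}=\tau_{yx}\,h(y,w,w')\,\tau_{xy}.
\]
The right side fixes exactly one point $X\in F_x$, namely the one for which $\{w,w'\}$ is a $\tau_{xy}X$-block. The left side shows that $X$ does not depend on $K$.

For $X\in F_x$ we can now define an involution $\sigma_X$ on the points of $\Delta$. It fixes $x$ and its neighbours. For each neighbour $y$ of $x$ and each line through $y$ other than $xy$, it interchanges the two points of every $\tau_{xy}X$-block. It maps $z\in\Omega$ to the point $z'$ with the same trace for which $w_K(z')=\sigma_Xw_K(z)$; this condition holds for all $K$ if it holds for one. Clearly $\sigma_X$ stabilizes every line that contains a neighbour of $x$. The remaining lines are $K$-lines, and by Step 1 it maps these to $K$-lines. So $\sigma_X$ is a collineation, and we call $x$ its \emph{centre}. The collineations with centre $x$ act transitively on $M\setminus\{y\}$ whenever $M$ is a line through a neighbour $y$ of $x$ with $x\notin M$.

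\medskip\noindent\emph{Step 4. Identification of $\Delta$.}

Let $E_x$ be generated by the collineations whose centres are neighbours of $x$. It fixes $x$ and every line through $x$. For $z\in\Omega$, the collineations with centre $z_K$ are transitive on the points of $\Omega$ on the $K$-line of $z$. So $E_x$ is transitive on $\Omega$. For each $K$, it is then transitive on the points $z_K$ and on the points $w_K(z)$. In particular, for $y\in K\setminus\{x\}$ the stabilizer of $y$ in $E_x$ is transitive on the lines through $y$ other than $K$.

The flag $(y,K)$ is arbitrary, so every point stabilizer in $\mathrm{Aut}(\Delta)$ is transitive on the lines through that point. Also, any two collinear points are interchanged by one of our collineations. Hence $\mathrm{Aut}(\Delta)$ is distance-transitive on points. There are two traces that agree in exactly three positions, so (R5) gives $\Delta\cong\mathrm{H}(4)^D$.
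\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Corollary \ref{param} and Propositions \ref{plane}, \ref{herm} and \ref{g2}, we have $s=t=2$, and $\Delta$ is $\mathrm{H}(4,1)$ or $\mathrm{H}(4)^D$. The quads are $W(2)$ by (R1), and $\mS$ is a near octagon by Lemma \ref{cover}. Now (R6) applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD1} A. Bishnoi and B. De Bruyn. A new near octagon and the Suzuki tower. \emph{Electron. J. Combin.} 23(2) (2016), \#P2.35.
\bibitem{BD2} A. Bishnoi and B. De Bruyn. The $\mathrm{L}_3(4)$ near octagon. arXiv:1610.05607.
\bibitem{BD3} A. Bishnoi and B. De Bruyn. Characterizations of the Suzuki tower near polygons. arXiv:1510.07919.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.
\bibitem{BW} A. E. Brouwer and H. A. Wilbrink. The structure of near polygons with quads. \emph{Geom. Dedicata} 14 (1983), 145--176.
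\bibitem{BVM} F. Buekenhout and H. Van Maldeghem. Finite distance-transitive generalized polygons. \emph{Geom. Dedicata} 52 (1994), 41--51.
\bibitem{Ca} P. J. Cameron. \emph{Permutation Groups}. Cambridge University Press, 1999.
\bibitem{Cart} R. W. Carter. \emph{Simple Groups of Lie Type}. Wiley, 1972.
\bibitem{DB} B. De Bruyn. Characterizations of the $G_2(4)$ and $L_3(4)$ near octagons. \emph{Electron. J. Combin.} 28(4) (2021), \#P4.12.
\bibitem{GLP} C. D. Godsil, R. A. Liebler and C. E. Praeger. Antipodal distance transitive covers of complete graphs. \emph{European J. Combin.} 19 (1998), 455--478.
\bibitem{Gr} T. Grundh\"ofer. The groups of projectivities of finite projective and affine planes. \emph{Ars Combin.} 25A (1988), 269--275.
\bibitem{MN} P. M\"uller and G. P. Nagy. A note on the group of projectivities of finite projective planes. \emph{Innov. Incidence Geom.} 6--7 (2008), 291--294.
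\bibitem{PT} S. E. Payne and J. A. Thas. \emph{Finite Generalized Quadrangles}. Second edition, EMS, 2009.
\bibitem{SY} E. Shult and A. Yanushka. Near $n$-gons and line systems. \emph{Geom. Dedicata} 9 (1980), 1--72.
\bibitem{Th} J. A. Thas. A restriction on the parameters of a subhexagon. \emph{J. Combin. Theory Ser. A} 21 (1976), 115--117.
\bibitem{VM} H. Van Maldeghem. \emph{Generalized Polygons}. Birkh\"auser, 1998.
\end{thebibliography}

\end{document}
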